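\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}
\title{Renormalised stationary large deviations for the two-dimensional
Navier-Stokes equations with critical multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional Navier-Stokes equations driven by bounded,
nondegenerate, pointwise multiplicative noise of intensity $\e$ and
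correlation length $\delta$. We prove large deviation principles for paths
and, when the limiting dynamics has a globally attracting equilibrium, for
invariant measures. The only relation imposed between the parameters is
$\e\log(1/\delta)\to\theta<\infty$. For $\theta=0$ the rate function is the
Freidlin-Wentzell one. For $\theta>0$ the skeleton equation is
renormalised: the diffusion matrix is replaced by the solution of a
quasilinear parabolic system, and the drift acquires a Reynolds stress.
The logarithmic threshold is sharp. For scalar amplitudes the stationary
principle holds for every $\theta$ and every viscosity. For anisotropic
noise the invariant measures of the unforced equation can converge to a
nonzero flow, although the noise intensity tends to zero.

\medskip
\noindent\textbf{MSC2020 subject classifications:}
Primary 60H15, 60F10; secondary 35Q30, 35R60, 37L55.
\end{abstract}

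\tableofcontents

\section{Introduction}

The theory of Freidlin and Wentzell~\cite{FW} predicts that the invariant
measures of a weakly perturbed system obey a large deviation principle
(LDP) whose rate function is computed from the skeleton equation, in which
the noise is replaced by a deterministic control. For the two-dimensional
Navier-Stokes equations with fixed additive noise this was proved
in~\cite{BC,Mar}.

Brze\'zniak, Cerrai and Freidlin~\cite{BCF} studied the quasipotential as
the correlation length $\delta$ of the noise tends to zero. For additive,
translation invariant noise, the joint limit $\e,\delta\to0$ was treated by
Cerrai-Debussche~\cite{CD} on finite time intervals, and by
Cerrai-Paskal~\cite{CP} for invariant measures when $\e\delta^{-4}\to0$.
Bai, Feng and Zhao~\cite[Section~4]{BFZ} recently reached
$\e\delta^{-2}\to0$ and allowed an amplitude that is a scalar functional of
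the whole velocity field. They leave open the case of a pointwise
multiplicative coefficient and the optimality of the scaling.

We address both questions for bounded coefficients. There are three
results.

(1) The Freidlin-Wentzell principle holds for pointwise multiplicative
noise whenever $\e\log(1/\delta)\to0$. Thus $\delta$ may be almost
exponentially small in $1/\e$.

(2) At the critical scale $\e\log(1/\delta)\to\theta\in(0,\infty)$ that
principle fails in general. We prove an LDP with a different action, which
we identify.

(3) The invariant measures satisfy exponential norm estimates for every
finite $\theta$, without any smallness condition. This gives the stationary
LDP with the renormalised quasipotential.

\subsection{Setting and main results}

Let $\T=\R^2/(2\pi\mathbb Z)^2$ and $U=L^2(\T;\R^2)$. Let $P$ be the
orthogonal projection of $U$ onto the space $H$ of divergence-free, mean
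zero fields. Put $A=-\Delta$, $S(t)=e^{-\nu tA}$ with $\nu>0$, and
$B(u)=P\dv(u\otimes u)$. The spaces $H^s$ are the Sobolev scale of $A$ over
$H$. We write $\|\cdot\|_p$ for spatial $L^p$ norms and $\|f\|$ for the
space-time $L^2$ norm of a control. For a field $u$, the symbol $\sigma(u)$
means $\xi\mapsto\sigma(\xi,u(\xi))$, and similarly for other coefficients.
With $W$ a cylindrical Wiener process on $U$, we consider
\begin{equation}\label{eq:SNS}
 du_\e^x+[\nu Au_\e^x+B(u_\e^x)]\,dt
 =\sqrt\e\,P[\sigma(u_\e^x)J\,dW],\qquad u_\e^x(0)=x\in H,
\end{equation}
where $J\varphi=\rho_\delta*\varphi$.

\begin{condition}\label{ass}
\begin{enumerate}[label=(\roman*)]
\item The map $\sigma:\T\times\R^2\to\R^{2\times2}$ is Lipschitz, and
$\lambda I\le\sigma\sigma^{\mathsf T}\le\Lambda I$ for some
$\lambda,\Lambda>0$.
\item The kernels $\rho_\delta$ are real and even, $\int\rho_\delta=1$, and
$\|\rho_\delta\|_1+\delta\|\rho_\delta\|_2
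+\delta^{-1}\int|\zeta||\rho_\delta(\zeta)|\,d\zeta\le C$.
\item $\delta=\delta(\e)\to0$ and $\e\log(1/\delta)\to\theta\in[0,\infty)$.
\end{enumerate}
\end{condition}

Part (ii) covers the usual mollifiers and the operators
$(I+\delta^{2\beta}A^\beta)^{-1/2}$, $\beta>1$, used in~\cite{CP,BFZ}. For
fixed $\e$ the diffusion coefficient is bounded and Lipschitz from $H$ into
the Hilbert-Schmidt operators. Hence \eqref{eq:SNS} has a unique strong
solution in $C([0,T];H)\cap L^2(0,T;H^1)$~\cite{LR}, and the
Krylov-Bogoliubov argument provides invariant measures. We denote any one
of them by $\mu_\e$.

For a symmetric matrix $c$, define
\[
 \Pi(c)=\frac1{2\pi}\int_{|n|=1}(n\cdot cn)\,n\otimes n\,dn
 =\frac{2c+(\operatorname{tr}c)I}{8}.
\]
For each $\xi$, let the symmetric matrix $a(q,\xi,b)$, $b\in\R^2$, solve
\begin{equation}\label{eq:flow}
 \partial_qa_{ij}=\tfrac12\,\Pi(a):D_b^2a_{ij},\qquad
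 a(0,\xi,b)=\sigma\sigma^{\mathsf T}(\xi,b);
\end{equation}
see Lemma~\ref{lem:flow}. Put
\[
 Q=\frac{\theta}{4\pi\nu},\qquad \kappa=\frac Q4,\qquad
 \bar a(\xi,b)=a(Q,\xi,b).
\]
The \emph{renormalised skeleton} $z_f^x$, for $f\in L^2(0,T;U)$, solves
\begin{equation}\label{eq:skel}
 \partial_tz+\nu Az+B(z)+\kappa P\dv\bar a(z)=P[\bar a(z)^{1/2}f],
 \qquad z(0)=x.
\end{equation}
Its action is $I_T^x(z)=\inf\{\frac12\|f\|^2:z=z_f^x\}$, with
$\inf\varnothing=\infty$. For $\theta=0$ this is the Freidlin-Wentzell
action.

Fix $s\in(0,1]$. Set $\mathsf B=H$ if $\theta=0$, and $\mathsf B=H^{-s}$ if
$\theta>0$. The weaker norm reflects the fact that, for $\theta>0$, the
small scales retain an energy of order $\theta$. All LDPs have speed $1/\e$.

\begin{theorem}[Finite time LDP]\label{thm:path}
Suppose Assumption~\ref{ass} holds and $x_\e\to x$ weakly in $H$. Then
$u_\e^{x_\e}$ satisfies an LDP in $C([0,T];H^{-s})$ with good rate function
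$I_T^x$. The terminal value $u_\e^{x_\e}(T)$ satisfies an LDP in $\mathsf B$
with good rate function $y\mapsto\inf\{I_T^x(z):z(T)=y\}$.
\end{theorem}

Let $\widehat V(y)$ be the infimum of $\frac12\|f\|^2$ over all solutions
of the equation in \eqref{eq:skel} on $(-\infty,0]$ that are bounded in $H$
and satisfy $z(0)=y$.

\begin{theorem}[Stationary LDP]\label{thm:stat}
Suppose Assumption~\ref{ass} holds.
\begin{enumerate}[label=(\alph*)]
\item For every $r>0$ there is $R$ such that
$\mu_\e(\|x\|_2>R)\le e^{-r/\e}$ for all small $\e$.
\item The sublevels of $\widehat V$ are compact in $H$, and
$\limsup_{\e\to0}\e\log\mu_\e(F)\le-\inf_F\widehat V$ for every closed
$F\subset\mathsf B$.
\item Suppose that \eqref{eq:skel} with $f=0$ has an equilibrium $u_*$ with
\begin{equation}\label{eq:attr}
 \lim_{t\to\infty}\sup_{\|x\|_2\le R}\|z_0^x(t)-u_*\|_2=0,\qquad R>0.
\end{equation}
Then $\{\mu_\e\}$ satisfies an LDP in $\mathsf B$ with good rate function
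\[
 V_\theta(y)=\inf\{I_T^{u_*}(z):T>0,\ z(T)=y\}=\widehat V(y),
\]
which vanishes only at $u_*$.
\end{enumerate}
\end{theorem}

\subsection{Implications for the invariant measures}

\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, the stationary LDP of
Theorem~\ref{thm:stat}(c) holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\theta=0$. Here $u_*=0$, the LDP holds in $H$, and $V_0$ is the
Freidlin-Wentzell quasipotential.
\item $\sigma=g(\xi,b)I$ is scalar and $\theta$ is arbitrary. Here $u_*=0$,
the stress term vanishes, and $a=\mathsf hI$ with
$\partial_q\mathsf h=\frac14\mathsf h\Delta_b\mathsf h$ and
$\mathsf h(0)=g^2$. If $g=g(b)>0$ is nonconstant and has its minimum at
$b=0$, then $V_\theta\ne V_0$ for every $\theta>0$.
\item $\sigma$ is arbitrary and $\theta\le\theta_0(\sigma,\nu)$, for some
$\theta_0>0$.
\item The noise is additive with
$\sigma\sigma^{\mathsf T}=\left(\begin{smallmatrix}2&\cos\xi_2\\
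\cos\xi_2&2\end{smallmatrix}\right)$, and $\theta$ is arbitrary. Here
$\mu_\e$ converges weakly in $\mathsf B$ to the point mass at
\[
 u_*(\xi)=\frac{\theta}{16\pi\nu^2}\,(\sin\xi_2,0).
\]
\end{enumerate}
\end{corollary}

\paragraph{Sharpness of the scaling.}
Part (b) shows that the condition $\theta=0$ in (a) cannot be weakened. In
(d) even the zero noise limit differs from the classical one: the unforced
deterministic flow is globally attracted to $0$, yet the invariant measures
concentrate on a Kolmogorov flow. Its amplitude is proportional to
$\theta$. By a diagonal argument, there are therefore choices of
$\delta(\e)$ with $\e\log(1/\delta)\to\infty$ for which $\{\mu_\e\}$ is not
even tight in $H^{-s}$.

\paragraph{The mechanism.}
Each dyadic scale between $\delta$ and $1$ adds a variance of order $\e$ to
the velocity at a point. The total is of order $\theta$, so $\sigma(u)$ and
$u\otimes u$ must be averaged over the small scale fluctuations. The size
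of those fluctuations depends in turn on the averaged coefficient.
Equation~\eqref{eq:flow} records this feedback scale by scale, and $\Pi$ is
the angular average of the Leray projection.

\paragraph{Comparison with earlier work.}
Hairer-Weber~\cite{HW} found that the same logarithmic scale shifts the
mass in the rate function of the Allen-Cahn equation with additive noise.
The flow~\eqref{eq:flow}, without $\Pi$, is the decoupling flow introduced
by Dunlap-Gu~\cite{DG} and developed by Dunlap-Graham~\cite{DGr} to
describe pointwise statistics of the nonlinear stochastic heat equation. We
take from them the logarithmic scale variable and the interpretation of $a$
as a conditional expectation. Their theorems do not apply to controlled
Navier-Stokes solutions, and we give a direct proof that never compares two
solutions. Combining local equilibrium with a feedback tilt is the scheme
of hydrodynamic large deviations~\cite{KOV}. Mean stresses generated by
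anisotropic small scale forcing are known in physics~\cite{FSS}.

For the stationary problem we follow the strategy of~\cite{BFZ}: controlled
bounds give norm tails through the Bou\'e-Dupuis formula, and norm tails
suffice for the LDP. The controlled bounds need a new argument, because the
stochastic convolution is not small in $L^4$ when $\theta>0$. We adapt the
two frequency ansatz that Hairer-Zhao~\cite{HZ}, building on
Hairer-Rosati~\cite{HR}, developed for additive noise. An upper bound of
the type in Theorem~\ref{thm:stat}(b) was proved for fixed additive noise
by Martirosyan~\cite{Mar}.

We do not treat unbounded coefficients, so the unbounded functional
amplitudes of~\cite{BFZ} are not covered. We also prove no LDP for
$\theta=\infty$, and no stationary lower bound without \eqref{eq:attr}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:det} contains the deterministic analysis.
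Section~\ref{sec:loc} identifies the limits of controlled solutions and
proves Theorem~\ref{thm:path}. Section~\ref{sec:tail} proves the stationary
norm estimate. Section~\ref{sec:stat} completes the proofs of
Theorem~\ref{thm:stat} and Corollary~\ref{cor}.

\section{The decoupling flow and the renormalised skeleton}\label{sec:det}

\begin{lemma}\label{lem:flow}
For every $Q<\infty$, problem~\eqref{eq:flow} has a unique continuous
solution on $[0,Q]$, classical for $q>0$, such that
\[
 \lambda I\le a\le\Lambda I,\qquad |D_ba|\le C,\qquad
 |D_b^2a|+|\partial_qa|\le Cq^{-1/2}.
\]
It is Lipschitz in $\xi$, uniformly in $(q,b)$. For some $\gamma\in(0,1)$
and every $q_0>0$, it is bounded in
$C^{1+\gamma/2,2+\gamma}([q_0,Q]\times\R^2)$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
Fix $\xi$ and write $a_0$ for the initial value. Let $c(q,b)$ be a H\"older
continuous symmetric matrix field with $\lambda I\le c\le\Lambda I$. Then
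$\frac\lambda2I\le\Pi(c)\le\frac\Lambda2I$. Let $a$ be the bounded solution
of the linear problem $\partial_qa=\frac12\Pi(c):D_b^2a$, $a(0)=a_0$.

All entries of $a$ solve the same scalar equation, so $a(q,b)$ is the
expectation of $a_0$ along a diffusion with bounded coefficients. Hence
\begin{equation}\label{eq:barrier}
 \lambda I\le a\le\Lambda I,\qquad |a(q,b)-a_0(b)|\le C\sqrt q.
\end{equation}
Together with the interior Krylov-Safonov estimate~\cite{KS}, this bounds
a parabolic $\gamma$-H\"older seminorm of $a$ by a constant $C_1$. Neither
$\gamma$ nor $C_1$ depends on $c$.

The fields $c$ with seminorm at most $C_1$ form a convex set that is compact
for locally uniform convergence. The map $c\mapsto a$ preserves this set.
It is continuous by interior Schauder estimates and uniqueness for the
linear problem. The Schauder-Tychonoff theorem gives a solution of
\eqref{eq:flow}.

On $[q/2,q]\times\{|b'-b|\le\sqrt q\}$ we have $a-a_0(b)=O(\sqrt q)$, by
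\eqref{eq:barrier}. Rescaled interior Schauder estimates give all the
derivative bounds. Finally, the difference $d=a-a'$ of two such solutions
satisfies
\[
 \partial_qd=\tfrac12\Pi(a):D_b^2d+\tfrac12\Pi(d):D_b^2a'.
\]
The maximum principle gives
$\|d(q)\|_\infty\le\|d(0)\|_\infty+C\int_0^qr^{-1/2}\|d(r)\|_\infty\,dr$.
Gronwall's inequality yields uniqueness and the Lipschitz dependence on
$\xi$.
\end{proof}

In particular, $\bar a$ and $\bar a^{\pm1/2}$ are bounded and Lipschitz.

\begin{lemma}\label{lem:skel}
Equation~\eqref{eq:skel} has a unique solution in
$C([0,T];H)\cap L^2(0,T;H^1)$. The same is true with $\bar a(z)f$ in place
of $\bar a(z)^{1/2}f$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\|z_f^x(t)\|_2^2\le e^{-\nu t}\|x\|_2^2+C(1+\|f\|^2)$, with $C$
independent of $t$.
\item For fixed $T$, the map $(x,f)\mapsto z_f^x\in C([0,T];H)$ is
Lipschitz on bounded sets.
\item If $x_n\to x$ and $f_n\to f$ weakly, then $z_{f_n}^{x_n}\to z_f^x$ in
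$C([0,T];H^{-s})$, and $z_{f_n}^{x_n}(T)\to z_f^x(T)$ in $H$.
\item Let $f\in L^2(0,1;U)$ and $x,x'\in H$. There is a control $f'$ with
$z_{f'}^{x'}(1)=z_f^x(1)$ and $\|f'-f\|\le C_0\|x'-x\|_2$. The constant
$C_0$ depends only on bounds for $\|x\|_2$ and $\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar a$ is bounded, testing with $z$ gives
\[
 \tfrac d{dt}\|z\|_2^2+\nu\|\nabla z\|_2^2\le C(1+\|f\|_2^2).
\]
This proves (a), and existence follows by Galerkin approximation. Let $z'$
be a second solution with control $f'$, and put $w=z'-z$. We use
$\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ for the convection term and for
$\langle[\bar a(z')^{1/2}-\bar a(z)^{1/2}]f,w\rangle$. The stress term is
at most $C\|w\|_2\|\nabla w\|_2$. Thus
\begin{equation}\label{eq:diff}
 \tfrac d{dt}\|w\|_2^2\le
 C(1+\|\nabla z\|_2^2+\|f\|_2^2)\|w\|_2^2+C\|f'-f\|_2^2.
\end{equation}
This gives uniqueness and (b). The argument is unchanged for $\bar a(z)f$.

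For (c), the solutions $z_n$ are bounded in
$L^\infty(0,T;H)\cap L^2(0,T;H^1)$, and $\partial_tz_n$ is bounded in
$L^2(0,T;H^{-1})$. By the Aubin-Lions lemma they are relatively compact in
$L^2(0,T;H)\cap C([0,T];H^{-s})$. We may therefore pass to the limit in the
equation, and the limit is $z=z_f^x$. Along a subsequence,
$z_n(t_0)\to z(t_0)$ in $H$ for some $t_0<T$. In the energy identity on
$[t_0,T]$, the stress and control terms converge, and the dissipation is
lower semicontinuous. Hence $\limsup\|z_n(T)\|_2\le\|z(T)\|_2$, which gives
strong convergence.

For (d), put $z=z_f^x$. Solve \eqref{eq:skel} on $[0,1)$ from $x'$, with
control $f$ and the additional force $-2w/(1-t)$, where $w=z'-z$. This
force adds $-4\|w\|_2^2/(1-t)$ to the right side of \eqref{eq:diff}, so
$\|w(t)\|_2\le C_0(1-t)^2\|x'-x\|_2$. Take
$f'=f-2\bar a(z')^{-1/2}w/(1-t)$.
\end{proof}

Part (c) shows that $I_T^x$, and its contraction to the terminal value, are
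good rate functions.

\section{Local equilibrium for controlled solutions}\label{sec:loc}

Let $\mathcal P_T^N$ be the set of predictable $U$-valued controls with
$\frac12\|f\|^2\le N$ almost surely. In this section $u=u_\e$ solves
\begin{equation}\label{eq:ctrl}
 du+[\nu Au+B(u)]\,dt=P[\sigma(u)Jf_\e]\,dt+\sqrt\e\,P[\sigma(u)J\,dW],
 \qquad u(0)=x_\e,
\end{equation}
where $f_\e\in\mathcal P_T^N$ and $x_\e\to x$ weakly in $H$. The stochastic
basis may depend on $\e$. Define
\[
 \alpha=\sigma(u)\sigma(u)^{\mathsf T},\qquad
 Z(t)=\sqrt\e\int_0^tS(t-r)P[\sigma(u)J\,dW(r)],\qquad v=u-Z.
\]
These fields are extended by zero to negative times, and $\F_t=\F_0$ for
$t<0$. For $\tau\ge0$ put $Z_\tau(t)=S(\tau)Z(t-\tau)$. Thus $Z_0=Z$, and
$Z_\tau(t)$ is $\F_{t-\tau}$-measurable. For a random field $X$ write
\[
 \av X=\E\int_0^T\!\!\int_{\T}|X(t,\xi)|\,d\xi\,dt.
\]

\subsection{The stochastic convolution}

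The matrix kernel of $S(r)P$ is
\[
 K(r,\zeta)=\frac1{4\pi^2}\sum_{k\ne0}
 \Bigl(I-\frac{k\otimes k}{|k|^2}\Bigr)e^{-\nu r|k|^2+ik\cdot\zeta}.
\]
If $p_r$ is the heat kernel with viscosity $\nu$, then
$K(r)=(p_r-\frac1{4\pi^2})I+\nu\int_r^\infty D^2p_{r'}\,dr'$. Gaussian
bounds and Parseval's identity give, for bounded $r$,
\begin{equation}\label{eq:K}
 |K(r,\zeta)|\lesssim(r+|\zeta|^2)^{-1},\qquad
 \|\nabla K(r)\|_2\lesssim r^{-1},\qquad
 \|\partial_rK(r)\|_2\lesssim r^{-3/2}.
\end{equation}
Hence $\|K(r)\|_2\lesssim r^{-1/2}$ and $\|K(r)\|_{4/3}\lesssim r^{-1/4}$.
Comparing the sum in Parseval's identity with an integral gives, for
bounded symmetric matrices $c$,
\begin{equation}\label{eq:KcK}
 \int K(r,\zeta)\,c\,K(r,\zeta)\,d\zeta
 =\frac{\Pi(c)}{8\pi\nu r}+O(r^{-1/2}).
\end{equation}

For fixed $(t,\xi)$, the process $t'\mapsto Z_{t-t'}(t,\xi)$ is a
martingale. Its bracket has density $\e\,\Gamma(t,\xi;t-t')$, where
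\begin{equation}\label{eq:Gamma}
 \Gamma_{ij}(t,\xi;r)=\langle Jg_i,Jg_j\rangle,\qquad
 g_i=\sigma(u(t-r))^{\mathsf T}K_i(r,\xi-\cdot),
\end{equation}
and $K_i$ is the $i$th row of $K$. We set $\Gamma=0$ for $r>t$. Since
$\|\rho_\delta\|_{4/3}\lesssim\delta^{-1/2}$, Young's inequality gives
\begin{equation}\label{eq:young}
 \|Jg\|_2^2\lesssim\min\{\|g\|_2^2,\ \delta^{-1}\|g\|_{4/3}^2\},
 \qquad\text{so}\qquad
 |\Gamma|\lesssim\min\{r^{-1},\ \delta^{-1}r^{-1/2}\}.
\end{equation}

\begin{lemma}\label{lem:Z}
For every $p\ge2$, uniformly in $(t,\xi)$ and in the control,
\begin{align}
 \|Z_\tau(t,\xi)-Z_{\tau'}(t,\xi)\|_{L^p(\Omega)}^2
 &\lesssim\e\Bigl(1+\log\frac{\tau'\vee\delta^2}{\tau\vee\delta^2}\Bigr),
 &&\tau\le\tau'\le T,\label{eq:Z1}\\
 \E|Z_\tau(t-r,\xi-\zeta)-Z_{\tau+r}(t,\xi)|^2&\lesssim\e,
 &&0\le r\le\tau,\ |\zeta|^2\le2\tau,\label{eq:Z2}\\
 \E|Z(t,\xi-\zeta)-Z(t,\xi)|^2&\lesssim\e(1+|\zeta|/\delta).\label{eq:Z3}
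\end{align}
In particular $Z(t,\xi)$ is bounded in every $L^p(\Omega)$, and it tends to
zero there if $\theta=0$. For every $\theta$, $Z\to0$ in probability in
$C([0,T];H^{-s})$.
\end{lemma}

\begin{proof}
The BDG inequality and \eqref{eq:young} give \eqref{eq:Z1}. Note that
$Z_T=0$ on $[0,T]$. By \eqref{eq:K}, the left side of \eqref{eq:Z2} is at
most $C\e\int_\tau^\infty(|\zeta|^2\ell^{-2}+r^2\ell^{-3})\,d\ell$. The
left side of \eqref{eq:Z3} is at most
\[
 C\e\int_0^{\delta^2}\delta^{-1}\ell^{-1/2}\,d\ell
 +C\e\int_{\delta^2}^\infty\min\{\ell^{-1},|\zeta|^2\ell^{-2}\}\,d\ell.
\]
These bounds prove \eqref{eq:Z2} and \eqref{eq:Z3}. The Fourier
coefficients of $Z$ satisfy
\[
 \|\widehat Z_k(t)-\widehat Z_k(t')\|_{L^p(\Omega)}^2
 \lesssim\e\min\{|k|^{-2},|t-t'|\}\le\e|k|^{s-2}|t-t'|^{s/2}.
\]
Sum with weights $|k|^{-2s}$ and apply Kolmogorov's criterion.
\end{proof}

The remainder solves $\partial_tv+\nu Av+B(v+Z)=P[\sigma(u)Jf_\e]$. The
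usual energy estimate is
\begin{equation}\label{eq:v}
 \tfrac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2
 \le C\|Z\|_4^4(1+\|v\|_2^2)+C\|f_\e\|_2^2.
\end{equation}
Thus $v$ is bounded in probability in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$,
and $\partial_tv$ is bounded in probability in $L^2(0,T;H^{-1})$. Hence $v$
is tight in $L^2(0,T;H)\cap C([0,T];H^{-s})$. Translations are
equicontinuous on compact subsets of $L^2$, so
\begin{equation}\label{eq:trans}
 \sup_{r\ge0,\ r+|\zeta|\le\ell_\e}
 \av{1\wedge|v(\cdot-r,\cdot-\zeta)-v|}\longrightarrow0
 \qquad\text{whenever }\ell_\e\to0.
\end{equation}

The next lemma removes the mollifier from the bracket. Put
\[
 \Gamma^0(t,\xi;r)=\int K(r,\zeta)\,\alpha(t-r,\xi-\zeta)\,K(r,\zeta)\,d\zeta.
\]

\begin{lemma}\label{lem:comm}
We have $\e\int_{\delta^2}^1\av{\Gamma(\cdot;r)-\Gamma^0(\cdot;r)}\,dr\to0$.
For every smooth vector field $\psi(t,\xi)$, we also have
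$\E\|(J-I)(\sigma(u)^{\mathsf T}\psi)\|^2\to0$.
\end{lemma}

\begin{proof}
Let
\[
 \omega_\e=\int|\rho_\delta(\zeta)|\,
 \av{|\sigma(u)(\cdot,\cdot-\zeta)-\sigma(u)|^2}\,d\zeta.
\]
The region $|\zeta|>\sqrt\delta$ contributes $O(\sqrt\delta)$. On the rest,
use that $\sigma$ is bounded and Lipschitz, together with \eqref{eq:Z3} and
\eqref{eq:trans}. This gives $\omega_\e\to0$, and the second assertion
follows.

For $g_i$ as in \eqref{eq:Gamma}, write $Jg_i-g_i$ as an average of
increments of $g_i$. Each increment falls either on $K$ or on $\sigma(u)$.
For the former,
$\|K(r,\cdot-\zeta)-K(r)\|_2^2\lesssim|\zeta|r^{-3/2}$. For the latter,
integration in $\xi$ produces the factor $\|K(r)\|_2^2$. Therefore
\[
 \av{\|Jg_i-g_i\|_2^2}\lesssim r^{-1}(\delta r^{-1/2}+\omega_\e).
\]
Since $\Gamma^0_{ij}=\langle g_i,g_j\rangle$, Cauchy-Schwarz gives
$\av{\Gamma-\Gamma^0}\lesssim r^{-1}(\delta r^{-1/2}+\omega_\e)^{1/2}$. The
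integral in the statement is thus
$O(\e+\e\log(1/\delta)\,\omega_\e^{1/2})$.
\end{proof}

We shall twice use the following fact. Suppose $X(t,\xi)$ is
$\F_t$-measurable, bounded in $L^2(\Omega)$, and
$\E[X(t,\xi)\mid\F_{t-\tau}]=0$. Values at times more than $\tau$ apart are
then orthogonal. Hence, for bounded deterministic $\varphi$,
\begin{equation}\label{eq:orth}
 \E\Bigl|\iint\varphi X\,d\xi\,dt\Bigr|^2\lesssim\tau\|\varphi\|_\infty^2.
\end{equation}

\subsection{The averaged coefficient and the Reynolds stress}

\begin{proposition}\label{prop:loc}
For every deterministic, integrable, matrix valued $\varphi$,
\[
 \iint\varphi:[\alpha-\bar a(v)]\,d\xi\,dt\longrightarrow0
 \quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
The integrand in brackets is bounded, so we may assume that $\varphi$ is
bounded. If $\theta=0$, the claim follows from $\av Z\to0$. Let $\theta>0$.
For $0<q<Q$ put
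\[
 \tau_q=\delta^2e^{8\pi\nu q/\e},\qquad
 X_q(t,\xi)=v(t-\tau_q,\xi)+Z_{\tau_q}(t,\xi).
\]
Then $\tau_q\to0$, $\e\log(1/\tau_q)\to8\pi\nu(Q-q)$, and $X_q(t,\xi)$ is
$\F_{t-\tau_q}$-measurable. Define
\[
 e(q)=\limsup_{\e\to0}
 \av{\,\E[\alpha(t,\xi)\mid\F_{t-\tau_q}]-a(q,\xi,X_q(t,\xi))\,}.
\]
We show that $e(q)=0$. Below, errors are measured by
$\limsup_{\e\to0}\av\cdot$. Time intervals of vanishing length do not
contribute.

\emph{The smallest scales.}
By \eqref{eq:Z1} and \eqref{eq:trans},
$\limsup\av{1\wedge|u-X_q|}\lesssim\sqrt q$. Since $\alpha=a(0,\xi,u)$,
Lemma~\ref{lem:flow} and the conditional Jensen inequality give
\begin{equation}\label{eq:e0}
 e(q)\le C\sqrt q.
\end{equation}

\emph{One step in scale.}
Fix $q_0\le q<q'=q+h<Q$. Write $\tau=\tau_q$, $\tau'=\tau_{q'}$,
$X'=X_{q'}(t,\xi)$ and $\E'=\E[\,\cdot\mid\F_{t-\tau'}]$. Note that
$\tau/\tau'\to0$ and $\e\log(\tau'/\tau)=8\pi\nu h$. Put
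$\mathsf D=Z_\tau(t,\xi)-Z_{\tau'}(t,\xi)$. Then $\E'\mathsf D=0$, and
$\|\mathsf D\|_{L^p(\Omega)}^2\lesssim h+\e$.

By the tower property and \eqref{eq:trans}, $\E'\alpha$ equals
$\E'a(q,\xi,X'+\mathsf D)$ up to an error $e(q)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \E'a(q,\xi,X'+\mathsf D)
 =a(q,\xi,X')+\tfrac12\Sigma:D_b^2a(q,\xi,X')
\end{equation}
up to an error $C_{q_0}h^{1+\gamma/2}$, where
\[
 \Sigma=\E'[\mathsf D\otimes\mathsf D]
 =\e\int_\tau^{\tau'}\E'\,\Gamma(t,\xi;r)\,dr.
\]

By Lemma~\ref{lem:comm} we may replace $\Gamma$ by $\Gamma^0$. By
\eqref{eq:K}, the regions $r>\tau'/2$ and $|\zeta|^2>\tau'$ contribute
$O(\e)$. Hence, with zero limiting error,
\[
 \Sigma=\e\int_\tau^{\tau'/2}\!\!\int_{|\zeta|^2\le\tau'}
 K(r,\zeta)\,\E'[\alpha(t-r,\xi-\zeta)]\,K(r,\zeta)\,d\zeta\,dr.
\]
The measure $\e|K|^2\,d\zeta\,dr$ has mass at most $Ch$ on this region.
There $t-r-\tau\ge t-\tau'$, so we may first condition on $\F_{t-r-\tau}$.
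This replaces $\alpha(t-r,\xi-\zeta)$ by
$a(q,\xi-\zeta,X_q(t-r,\xi-\zeta))$, with total error at most $Ch\,e(q)$.

Next, use \eqref{eq:Z1} to pass from $Z_\tau$ to $Z_{\tau'-r}$ at the point
$(t-r,\xi-\zeta)$. Use \eqref{eq:Z2} to pass from there to
$Z_{\tau'}(t,\xi)$. Together with \eqref{eq:trans}, this gives, uniformly
on the region,
\[
 \av{1\wedge|X_q(t-r,\xi-\zeta)-X'|}\le C\sqrt h+o(1).
\]
We may thus replace the coefficient by $a(q,\xi,X')$, which is
$\F_{t-\tau'}$-measurable and independent of $(r,\zeta)$. The error is
$Ch^{3/2}$. Now \eqref{eq:KcK} yields
\[
 \limsup_{\e\to0}\av{\Sigma-h\,\Pi(a(q,\xi,X'))}\le Ch\,e(q)+Ch^{3/2}.
\]
Insert this into \eqref{eq:taylor}. By \eqref{eq:flow}, the main terms add
up to $a(q+h,\xi,X')$, with error $C_{q_0}h^{1+\gamma/2}$. Since
$|D_b^2a|\le Cq^{-1/2}$, we obtain
\[
 e(q+h)\le(1+Chq^{-1/2})\,e(q)+C_{q_0}h^{1+\gamma/2},
\]
where $C$ does not depend on $q_0$.

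\emph{Conclusion.}
Iterate from $q_0$ to $q$ and let $h\to0$. With \eqref{eq:e0}, this gives
$e(q)\le C\sqrt{q_0}\,e^{2C\sqrt Q}$. Letting $q_0\to0$ proves $e(q)=0$.

By \eqref{eq:orth}, it follows that
$\iint\varphi:[\alpha-a(q,\xi,X_q)]\to0$ in $L^1(\Omega)$. Finally,
\eqref{eq:Z1} with $\tau'=T$, \eqref{eq:trans} and Lemma~\ref{lem:flow}
give $\limsup\av{a(q,\xi,X_q)-\bar a(v)}\lesssim\sqrt{Q-q}$. Let
$q\uparrow Q$.
\end{proof}

\begin{proposition}\label{prop:rey}
For every continuous, symmetric matrix valued $\varphi$,
\[
 \iint\varphi:\bigl[u\otimes u-v\otimes v-Q\,\Pi(\bar a(v))\bigr]\,d\xi\,dt
 \longrightarrow0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
The field $Z$ is bounded in probability in $L^2$ and tends to zero weakly,
while $v$ is tight in $L^2$. Hence the terms $v\otimes Z$ and $Z\otimes v$
vanish in the limit. If $\theta=0$, so does $Z\otimes Z$.

Let $\theta>0$ and $\tau=\e$. Then $\tau>\delta^2$ for small $\e$. By
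\eqref{eq:Z1}, $Z_\tau\to0$ in mean square, so we may replace $Z$ by
$Z-Z_\tau$. Apply \eqref{eq:orth} to
\[
 (Z-Z_\tau)\otimes(Z-Z_\tau)-\e\int_0^\tau\Gamma(t,\xi;r)\,dr.
\]
Then use \eqref{eq:young} for $r<\delta^2$, and Lemma~\ref{lem:comm} for
$r>\delta^2$. Up to terms tending to zero in probability,
$\iint\varphi:Z\otimes Z$ equals
\[
 \iint\alpha(t,\xi):\Bigl[\e\int_{\delta^2}^\tau\!\int
 K(r,\zeta)\varphi(t+r,\xi+\zeta)K(r,\zeta)\,d\zeta\,dr\Bigr]d\xi\,dt,
\]
where $\varphi=0$ after time $T$. By \eqref{eq:K} and \eqref{eq:KcK}, the
bracket converges boundedly to $Q\,\Pi(\varphi(t,\xi))$ for $t<T$. The map
$\Pi$ is self-adjoint, so Proposition~\ref{prop:loc} completes the proof.
\end{proof}

\subsection{The finite time LDP}

\begin{proposition}\label{prop:lim}
The triples $(u_\e,u_\e(T),\frac12\|f_\e\|^2)$ are tight in
$C([0,T];H^{-s})\times\mathsf B\times[0,N]$. Every limit in law has the
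form $(z,z(T),\mathcal E)$ with $I_T^x(z)\le\mathcal E$ almost surely.

If $f_\e=\sigma(u_\e)^{\mathsf T}\varphi$ for a deterministic
$\varphi\in L^2(0,T;U)$, then $z$ solves \eqref{eq:skel} with right side
$P[\bar a(z)\varphi]$, and
$\mathcal E=\frac12\iint\varphi\cdot\bar a(z)\varphi$.
\end{proposition}

\begin{proof}
Take a subsequence and apply Skorokhod's theorem. We may assume that,
almost surely:
\begin{itemize}[nosep]
\item $v\to z$ in $L^2(0,T;H)\cap C([0,T];H^{-s})$, with the energy norms
of $v$ bounded;
\item $\frac12\|f_\e\|^2\to\mathcal E$, and
$\sigma(u)f_\e\to\mathfrak f$ weakly in $L^2(0,T;U)$;
\item the limits in Lemmas~\ref{lem:Z} and~\ref{lem:comm} and in
Propositions~\ref{prop:loc} and~\ref{prop:rey} hold, for a countable dense
set of test functions.
\end{itemize}
By Lemma~\ref{lem:comm}, $\sigma(u)Jf_\e$ also converges weakly to
$\mathfrak f$. Since $P$ annihilates gradients,
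$Q\,P\dv\Pi(\bar a)=\kappa P\dv\bar a$. Passing to the limit in the
equation for $v$ gives
\[
 \partial_tz+\nu Az+B(z)+\kappa P\dv\bar a(z)=P\mathfrak f,\qquad z(0)=x.
\]
For each test field $\psi$, Cauchy-Schwarz and Proposition~\ref{prop:loc}
give
\[
 \iint\mathfrak f\cdot\psi=\lim\iint f_\e\cdot\sigma(u)^{\mathsf T}\psi
 \le(2\mathcal E)^{1/2}\,\|\bar a(z)^{1/2}\psi\|.
\]
Hence $f=\bar a(z)^{-1/2}\mathfrak f$ satisfies
$\frac12\|f\|^2\le\mathcal E$, and $z=z_f^x$ by uniqueness.

If $\theta>0$, convergence of $u(T)$ in $\mathsf B$ is already included. If
$\theta=0$, we may also assume that $Z\to0$ in $L^4((0,T)\times\T)$ and
$Z(T)\to0$ in $H$. The terms containing $Z$ then disappear from the energy
identity for $v$. The argument for Lemma~\ref{lem:skel}(c) gives
$v(T)\to z(T)$ in $H$.

For the feedback control, $\sigma(u)f_\e=\alpha\varphi$ and
$\|f_\e\|^2=\iint\varphi\cdot\alpha\varphi$. The last assertions follow
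from Proposition~\ref{prop:loc}.
\end{proof}

We use the Bou\'e-Dupuis representation in the form
of~\cite{BD,BuD,BDM}. For a bounded measurable functional $\Psi$ of the
path,
\begin{equation}\label{eq:BD}
 -\e\log\E\,e^{-\Psi(u_\e^x)/\e}
 =\inf_{f\in\bigcup_N\mathcal P_T^N}
 \E\bigl[\tfrac12\|f\|^2+\Psi(u_{\e,f}^x)\bigr],
\end{equation}
where $u_{\e,f}^x$ solves \eqref{eq:ctrl} from $x$ with control $f$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We treat the pair $(u,u(T))$ in $C([0,T];H^{-s})\times\mathsf B$.

\emph{Upper bound.}
Let $\Psi$ be bounded and continuous. Near minimisers in \eqref{eq:BD} have
expected energy at most $2\|\Psi\|_\infty+1$. Stopping them at energy $N$
raises the cost by at most $C/N$, uniformly in $\e$.
Proposition~\ref{prop:lim} therefore shows that the lower limit of
\eqref{eq:BD} is at least $\inf(I_T^x+\Psi)$. This Laplace bound implies
the large deviation upper bound.

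\emph{Lower bound.}
Let $O$ be an open set containing $(z,z(T))$, where $z=z_f^x$. Put
$\varphi=\bar a(z)^{-1/2}f$ and
$f_\e=\sigma(u_\e^{x_\e})^{\mathsf T}\varphi$. The energy of $f_\e$ is at
most $\frac12\Lambda\|\varphi\|^2$. Define $\widetilde\Pb$ by
\[
 \frac{d\widetilde\Pb}{d\Pb}
 =\exp\Bigl(\frac1{\sqrt\e}\int_0^T\langle f_\e,dW\rangle
 -\frac{\|f_\e\|^2}{2\e}\Bigr).
\]
By Girsanov's theorem, $u_\e^{x_\e}$ solves \eqref{eq:ctrl} under
$\widetilde\Pb$. Proposition~\ref{prop:lim} and the uniqueness in
Lemma~\ref{lem:skel} show that it converges to $z$. Thus
$\widetilde\Pb(O)\to1$, and the relative entropy satisfies
\[
 \e\operatorname{Ent}(\widetilde\Pb\mid\Pb)
 =\tfrac12\widetilde\E\|f_\e\|^2\longrightarrow\tfrac12\|f\|^2.
\]
The entropy inequality
$\widetilde\Pb(O)\log\Pb(O)\ge-\operatorname{Ent}(\widetilde\Pb\mid\Pb)-\log2$
gives $\liminf\e\log\Pb(O)\ge-\frac12\|f\|^2$.
\end{proof}

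\section{Controlled bounds and stationary exponential estimates}
\label{sec:tail}

The Gronwall factor in \eqref{eq:v} does not tend to one when $\theta>0$.
For large $\theta$ it exceeds the viscous decay, so \eqref{eq:v} gives no
bound uniform in time. We recover the decay by splitting the noise at two
frequencies, as in~\cite{HZ}. For an initial value of size $M$ we take the
frequencies $M$ and $M^{1+\eta}$. The band between them carries only a
fraction $O(\eta)$ of the critical variance.

\begin{lemma}\label{lem:drift}
Let $u$ solve \eqref{eq:ctrl} on $[0,1]$ with $f\in\mathcal P_1^N$ and
$\|u(0)\|_2=M$.
\begin{enumerate}[label=(\alph*)]
\item There is $\chi\ge0$ such that
$\|u(1)\|_2^2\le(1+N+M^2)e^\chi$ and $\E\chi^4\le C$. The constant $C$ is
independent of $M$, $N$, $f$ and small $\e$.
\item For every $N,p_0>0$ there are $M_0,\e_0>0$ such that
\[
 \Pb\bigl(\|u(1)\|_2>e^{-\nu/4}M\bigr)\le p_0
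 \qquad\text{if }M\ge M_0\text{ and }\e\le\e_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:v} and Lemma~\ref{lem:Z}, with
$\chi=C(1+\int_0^1\|Z\|_4^4\,dt+\|Z(1)\|_2^2)$. For (b), assume that
$\e\log(1/\delta)\le\theta+1$, and first let $1\le M<1/\delta$.

\emph{Decomposition.}
Fix $\eta\in(0,1)$ and put $L=M^{1+\eta}$. Let $P_\ell$ be the Fourier
projection onto $|k|\le\ell$, and set
\[
 Z^{\rm m}=(P_L-P_M)Z,\qquad Z^{\rm h}=(I-P_L)Z.
\]
The BDG inequality and Parseval's identity give
\[
 \|(P_{\ell'}-P_\ell)Z(t,\xi)\|_{L^p(\Omega)}^2
 \le C_p\,\e\sum_{\ell<|k|\le\ell'}|k|^{-2}.
\]
Since $\e\log M\le\theta+1$, this and Lemma~\ref{lem:Z} imply
\begin{equation}\label{eq:Zmh}
 \E|Z^{\rm m}(t,\xi)|^4\le C(\e+\eta)^2,\qquad
 \E|Z^{\rm h}(t,\xi)|^p\le C_p,
\end{equation}
with constants independent of $\eta$. Define
\[
 w^\flat=P_{L/2}(u-Z^{\rm m}),\qquad
 G=w^\flat\otimes Z^{\rm h}+Z^{\rm h}\otimes w^\flat,\qquad
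 Y(t)=-\int_0^tS(t-r)P\dv G(r)\,dr.
\]
Finally, put $\Theta=Y+Z^{\rm m}+Z^{\rm h}$ and $w=u-\Theta$. The spectra
of $G$ and $Y$ lie in $|k|>L/2$, so $w^\flat=P_{L/2}w$. We have $w(0)=u(0)$
and
\[
 dw+[\nu Aw+P\dv(u\otimes u-G)]\,dt
 =P[\sigma(u)Jf]\,dt+\sqrt\e\,P_MP[\sigma(u)J\,dW].
\]

\emph{The energy inequality.}
Writing $b\odot b'=b\otimes b'+b'\otimes b$,
\[
 u\otimes u-G=w\otimes w+w\odot(Y+Z^{\rm m})
 +(w-w^\flat)\odot Z^{\rm h}+\Theta\otimes\Theta.
\]
The first term vanishes when paired with $\nabla w$. For the second and
third we use, respectively,
\[
 \|w\|_4\lesssim\|w\|_2^{1/2}\|\nabla w\|_2^{1/2},\qquad
 \|w-w^\flat\|_4\lesssim L^{-1/4}\|w\|_2^{1/4}\|\nabla w\|_2^{3/4}.
\]
The It\^o correction is at most $C\e M^2$. Young's inequality gives
\begin{equation}\label{eq:w}
 d\|w\|_2^2+\nu\|\nabla w\|_2^2\,dt
 \le C\bigl(\Phi\|w\|_2^2+\|\Theta\|_4^4+\|f\|_2^2+\e M^2\bigr)dt+dm,
\end{equation}
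where $m$ is a martingale with
$d\langle m\rangle\le C\e\|w\|_2^2\,dt$, and
\[
 \Phi=\|Y\|_4^4+\|Z^{\rm m}\|_4^4+L^{-2}\|Z^{\rm h}\|_4^8.
\]
Let $t_*$ be the first time at which
$\|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2\,dr=2M^2$, capped at $1$. Write
$\|\cdot\|_{p,*}$ for the norm of $L^p((0,t_*)\times\T)$. Then
$\|w^\flat\|_{4,*}\le CM$.

\emph{The corrector $Y$.}
Choose $p>4$ with $(1+\eta)(1-4/p)\ge1+\eta/2$, and define $p_1>2$ by
$1/p_1=1/4+1/p$. H\"older's inequality gives
$\|G\|_{p_1,*}\le CM\|Z^{\rm h}\|_{p,*}$. Since the spectrum of $G$ lies in
$|k|>L/2$, standard heat kernel estimates (see~\cite[Lemma~2.4]{BCD}) give
\[
 \|S(t)P\dv G\|_4\lesssim t^{-\frac12-\frac1p}e^{-cL^2t}\|G\|_{p_1},
 \qquad
 \|S(t)P\dv G\|_2\lesssim t^{-\frac12}e^{-cL^2t}\|G\|_{p_1}.
\]
Young's and H\"older's inequalities in time now yield
\begin{equation}\label{eq:Y}
\begin{aligned}
 \|Y\|_{4,*}&\le C_\eta L^{-1+4/p}M\|Z^{\rm h}\|_{p,*}
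 \le C_\eta M^{-\eta/2}\|Z^{\rm h}\|_{p,*},\\
 \|Y(t_*)\|_2&\le C_\eta L^{-1/2+2/p}M\|Z^{\rm h}\|_{p,*}
 \le C_\eta M^{1/2}\|Z^{\rm h}\|_{p,*}.
\end{aligned}
\end{equation}

\emph{Closing the estimate.}
Put
\[
 \Xi=\e+\int_0^{t_*}\Phi\,dt
 +M^{-2}\Bigl(N+\|\Theta\|_{4,*}^4+\sup_{t\le t_*}|m(t)|\Bigr).
\]
By \eqref{eq:w} and Poincar\'e's inequality, for $t\le t_*$,
\[
 \|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2\,dr\le M^2(1+C\Xi),\qquad
 \|w(t)\|_2^2\le M^2(e^{-\nu t}+C\Xi).
\]
Estimates \eqref{eq:Zmh} and \eqref{eq:Y}, with Doob's inequality for $m$,
give
\[
 \E\,\Xi\le C(\e+\eta^2)+C_{\eta,N}M^{-\eta}.
\]
Choose $\eta$ small, then $M_0$ large and $\e_0$ small. With probability at
least $1-p_0/2$, we then have $t_*=1$ and $\|w(1)\|_2\le e^{-\nu/3}M$.
Moreover,
\[
 \|u(1)\|_2\le\|w(1)\|_2+\|Y(1)\|_2+\|Z(1)\|_2.
\]
On $\{t_*=1\}$ the last two terms are $O(M^{1/2})$ in mean, by
\eqref{eq:Y} and Lemma~\ref{lem:Z}. Increasing $M_0$ proves (b) for
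$M<1/\delta$.

If $M\ge1/\delta$, the It\^o correction for $u$ itself is at most
$C\e\delta^{-2}\le C\e M^2$. Thus \eqref{eq:w} holds with $w=u$ and
$\Phi=\Theta=0$, and the last step applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(a)]
Fix $r>0$, and put $N=4r$ and $c=\nu/4$.

\emph{A controlled bound at large times.}
Let $u=u_{\e,f}^x$ with $f\in\mathcal P_n^N$, and put
$\ell_j=\log\|u(j)\|_2$. Apply Lemma~\ref{lem:drift} on $[j,j+1]$,
conditionally on $\F_j$, with $M_0^2\ge1+N$. Part (a) gives
\[
 \ell_{j+1}\le\max\{\ell_j,\log M_0\}+1+\chi_j,\qquad
 \E[\chi_j^4\mid\F_j]\le C.
\]
Let $\chi_j'=1+c+\chi_j$ on the event
$\{\ell_j\ge\log M_0,\ \ell_{j+1}>\ell_j-c\}$, and $\chi_j'=0$ otherwise.
Then $\ell_{j+1}\le\ell_j-c+\chi_j'$ whenever $\ell_j\ge\log M_0$. By part
(b) and H\"older's inequality, $\E[\chi_j'\mid\F_j]\le Cp_0^{3/4}$. Fix
$p_0$ so that this is at most $c/2$, and put
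$d_j=\chi_j'-\E[\chi_j'\mid\F_j]$.

We use a last visit decomposition, as in~\cite{PR}. If $k$ is the last
index below $n$ with $\ell_k<\log M_0$, then
\[
 \ell_n\le\log M_0+1+\chi_k-\frac c2(n-k-1)+\sum_{k<j<n}d_j.
\]
If there is no such index, then $\ell_n\le\ell_0-cn/2+\sum_{j<n}d_j$. For
each fixed $k$, the fourth moment of $\chi_k+\sum_{k<j<n}d_j$ is at most
$C(n-k)^2$. A union bound gives, for $h\ge1$,
\[
 \Pb(\ell_n>\log M_0+1+h)
 \le\sum_{i\ge1}\frac{Ci^2}{(h+c(i-1)/2)^4}+o(1)\le\frac Ch+o(1).
\]
Here $o(1)\to0$ as $n\to\infty$ for fixed $x$, uniformly in $f$ and
$\e\le\e_0$. Hence there is $R$, independent of $x$, such that
\begin{equation}\label{eq:quarter}
 \sup_{f\in\mathcal P_n^N}\Pb(\|u_{\e,f}^x(n)\|_2>R)\le\tfrac14,
 \qquad n\ge n(x),\quad\e\le\e_0.
\end{equation}

\emph{The exponential estimate.}
This step is a form of the variational criterion
of~\cite[Section~2]{BFZ}. Apply \eqref{eq:BD} with
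$\Psi=2r\,\mathbf 1\{\|u(n)\|_2\le R\}$. A control with expected energy at
least $r$ has cost at least $r$. Any other control agrees, with probability
at least $3/4$, with its version stopped at energy $N=4r$. By
\eqref{eq:quarter}, it then has $\E\Psi\ge2r\cdot\frac12=r$. Therefore
\[
 \Pb(\|u_\e^x(n)\|_2>R)\le\E\,e^{-\Psi/\e}\le e^{-r/\e},\qquad n\ge n(x).
\]
Integrate against $\mu_\e(dx)$ and let $n\to\infty$. Invariance and the
reverse Fatou lemma give $\mu_\e(\|x\|_2>R)\le e^{-r/\e}$.
\end{proof}

\section{Verification of the stationary LDP}\label{sec:stat}

\subsection{From finite times to invariant measures}

We follow the transfer argument of~\cite[Section~3]{BFZ}, with weak
compactness of balls in place of a uniform LDP. Let $B_R$ be the closed
ball of radius $R$ in $H$. Apply Theorem~\ref{thm:path} along weakly
convergent sequences of nearly extremal initial values. For closed
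$F\subset\mathsf B$ and open $O\subset\mathsf B$, this gives
\begin{align}
 \limsup_{\e\to0}\e\log\sup_{x\in B_R}\Pb(u_\e^x(T)\in F)
 &\le-\inf\{I_T^x(z):x\in B_R,\ z(T)\in F\}=:-m_T,\label{eq:up}\\
 \liminf_{\e\to0}\e\log\inf_{x\in B_R}\Pb(u_\e^x(T)\in O)
 &\ge-\sup_{x\in B_R}\inf\{I_T^x(z):z(T)\in O\}.\label{eq:low}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(b)]
Consider solutions $z_n$ on $[-T_n,0]$, with $T_n\to\infty$, bounded
initial values and controls $f_n$ of bounded energy. By
Lemma~\ref{lem:skel}(a) they are uniformly bounded in $H$. Extract a
subsequence along which the controls, and the values $z_n(-k)$ for every
integer $k\ge1$, converge weakly. By Lemma~\ref{lem:skel}(c), the limit is
a bounded solution $z$ on $(-\infty,0]$, and
\begin{equation}\label{eq:cpt}
 z_n(0)\to z(0)\ \text{ in }H,\qquad
 \widehat V(z(0))\le\liminf_{n\to\infty}\tfrac12\|f_n\|^2.
\end{equation}
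A bounded solution on $(-\infty,0]$ satisfies
$\sup_t\|z(t)\|_2^2\le C(1+\|f\|^2)$, again by Lemma~\ref{lem:skel}(a).
Hence \eqref{eq:cpt} shows that the sublevels of $\widehat V$ are compact
in $H$, and that the infimum defining $\widehat V$ is attained when finite.
It also shows that $\liminf_{T\to\infty}m_T\ge\inf_F\widehat V$.

By invariance,
\[
 \mu_\e(F)\le\mu_\e(B_R^c)+\sup_{x\in B_R}\Pb(u_\e^x(T)\in F).
\]
Choose $R$ from part (a) at level $r$, and use \eqref{eq:up}. Then let
$T\to\infty$ and $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(c)]
\emph{Lower bound.}
Let $y\in O$, and let a control $f$ take $u_*$ to $y$ in time $T_2$. Choose
$R$ with $\mu_\e(B_R)\ge\frac12$ for small $\e$. By \eqref{eq:attr} and
Lemma~\ref{lem:skel}(b), there is $T_1$ with the following property: zero
control for time $T_1$, followed by $f$, takes every $x\in B_R$ into $O$.
Invariance and \eqref{eq:low}, with $T=T_1+T_2$, give
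$\liminf\e\log\mu_\e(O)\ge-\frac12\|f\|^2$. This is the lower bound with
rate function $V_\theta$.

\emph{Identification.}
Extending paths by $u_*$ gives $\widehat V\le V_\theta$. Conversely, let
$z$ be a bounded solution on $(-\infty,0]$ with control $f$ of finite
energy. For fixed $\tau$, the energy of $f$ on $[t-\tau,t]$ tends to zero
as $t\to-\infty$. Lemma~\ref{lem:skel}(b) and \eqref{eq:attr} therefore
imply that $z(t)\to u_*$ in $H$.

By Lemma~\ref{lem:skel}(d), we can steer $u_*$ to $z(t+1)$ in unit time,
changing $f$ on $[t,t+1]$ by at most $C_0\|z(t)-u_*\|_2$. Follow $z$
afterwards and let $t\to-\infty$. This gives
$V_\theta(z(0))\le\frac12\|f\|^2$, so $V_\theta=\widehat V$.

Finally, if $\widehat V(y)=0$, then $y$ is the endpoint of a bounded
uncontrolled solution on $(-\infty,0]$. By \eqref{eq:attr}, $y=u_*$.
\end{proof}

\subsection{The four regimes}

\begin{proof}[Proof of Corollary~\ref{cor}]
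\emph{(a) and (b).}
In the scalar case, the construction in Lemma~\ref{lem:flow} preserves
multiples of the identity, and $\Pi(\mathsf hI)=\frac12\mathsf hI$. Thus
$a=\mathsf hI$, where $\mathsf h$ solves the stated equation, and
$P\dv\bar a(z)=0$. In both (a) and (b), the uncontrolled skeleton is
therefore the unforced Navier-Stokes equation. Hence \eqref{eq:attr} holds
with $u_*=0$.

To compare the quasipotentials, let $g=g(b)$,
$\bar{\mathsf h}=\mathsf h(Q,\cdot)$ and $y=(\sin\xi_2,0)$. We claim that
\begin{equation}\label{eq:curv}
 \lim_{\ell\downarrow0}\ell^{-2}V_\theta(\ell y)
 =\frac{\nu\|y\|_2^2}{\bar{\mathsf h}(0)}.
\end{equation}
The path $z(t)=\ell e^{\nu t}y$, $t\le0$, is generated by the control
$2\nu\,\bar{\mathsf h}(z)^{-1/2}z$. Its energy is
$\nu\ell^2\|y\|_2^2/(\bar{\mathsf h}(0)+O(\ell))$, which gives the upper
bound.

Conversely, a path from $0$ with energy $O(\ell^2)$ satisfies
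$\sup_t\|z(t)\|_2\le C\ell$. Since
$\|z\|_3^3\le C\|z\|_2^2\|\nabla z\|_2$, we have
\[
 \int\bar{\mathsf h}(z)|z|^2\,d\xi
 \le(\bar{\mathsf h}(0)+C\ell)\|\nabla z\|_2^2.
\]
The energy identity then gives
\[
 \frac d{dt}\|z\|_2^2\le\frac{\bar{\mathsf h}(0)+C\ell}{2\nu}\|f\|_2^2,
\]
and integration proves \eqref{eq:curv}. If $g$ is nonconstant with its
minimum at $0$, the strong maximum principle gives
$\mathsf h(Q,0)>g(0)^2$ for every $Q>0$. Hence $V_\theta\ne V_0$.

\emph{(c).}
For $Q\le1$, the bound and the Lipschitz constant of $\bar a$ are uniform,
by Lemma~\ref{lem:flow}. Galerkin approximation and Brouwer's theorem give
an equilibrium with $\nu\|\nabla u_*\|_2\le C\kappa$. For $w=z_0^x-u_*$,
\[
 \tfrac12\tfrac d{dt}\|w\|_2^2
 \le-(\nu-C\|\nabla u_*\|_2-C\kappa)\|\nabla w\|_2^2.
\]
This gives \eqref{eq:attr} for small $\theta$.

\emph{(d).}
Here $a$ does not depend on $b$, so $\bar a=\sigma\sigma^{\mathsf T}$ and
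$\dv\bar a=(-\sin\xi_2,0)$. The uncontrolled skeleton is the Navier-Stokes
equation with force $\kappa(\sin\xi_2,0)$, and
$u_*=(\kappa/\nu)(\sin\xi_2,0)$ is an equilibrium.

Global attraction is Marchioro's theorem~\cite{Ma}. We recall the argument
to check uniformity. At time one, bounded sets of $H$ are mapped into
bounded sets of $H^1$. The force lies in the first eigenspace of $A$, so
the energy and enstrophy identities give
\[
 \tfrac d{dt}(\|\nabla z\|_2^2-\|z\|_2^2)
 \le-4\nu(\|\nabla z\|_2^2-\|z\|_2^2).
\]
Thus $(I-P_1)z$ decays exponentially. Since $B(P_1z)=0$, we have
$\|P_1B(z)\|_2\le C\|z\|_2\|(I-P_1)z\|_2$. The equation for $P_1z$ now
shows that $P_1z\to u_*$ exponentially, uniformly on bounded initial sets.
This proves \eqref{eq:attr}. The rate function is good and vanishes only at
$u_*$, so $\mu_\e$ converges to the point mass at $u_*$.
\end{proof}

\end{document}
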